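\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Int}{Int}

\title[Self-similarity of phase-lock areas]{Self-similarity of the phase-lock areas of the overdamped Josephson junction, and a descent from the asymmetric quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

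\begin{abstract}
The overdamped Josephson junction is a three-parameter family of flows on the torus. Its phase-lock areas are infinite chains of domains joined along curves of constrictions. Bibilo and Glutsyuk proposed the first return map of a Painlev\'e III flow as a self-similarity of these chains. They asked where this map is defined and whether it moves each link onto the next one. Its existence was known near infinite frequency. In this paper we answer both questions for all parameters. The map is defined exactly below a threshold given by the ground state energy of an explicit Schr\"odinger operator, and there all of its iterates are defined. It sends each constriction curve of a chain, and each link but the lowest, diffeomorphically onto the next. The part of the lowest link below the threshold is sent onto the second link. The asymmetric quantum Rabi model can be regarded as a covering of the Josephson model under an iso-parallel confluence. For integer bias the threshold is algebraic and descends from Juddian solutions.
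\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The overdamped Josephson junction is the model given by the equation
\[
 \frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t
\]
for the phase difference $\phi$ between two superconductors driven by a periodic current. In the variables $\tau=\omega t$, $\theta=\phi+\frac\pi2$ and $(\ell,a,s)=(B/\omega,1/\omega,A/\omega)$ it becomes the flow on the torus
\begin{equation}\label{eq:jos}
 \frac{d\theta}{d\tau}=\ell+a\cos\theta+s\cos\tau .
\end{equation}
The rotation number $\rho=\lim\theta(\tau)/\tau$ measures the mean voltage. Its level sets $L_r=\{\rho=r\}$ with non-empty interior are the \emph{phase-lock areas}, observed in experiments as Shapiro steps. They exist only for $r\in\Z$ \cite{BKT}, and each is an infinite chain of domains \cite{KR}. Consecutive domains touch at \emph{constrictions}, where the period map of \eqref{eq:jos} is the identity \cite{GKFS}. The constrictions of $L_r$ lie in the plane $\ell=r$ \cite{BG} and contain curves $\cC_{r,1},\cC_{r,2},\dots$ issuing from the zeros of the Bessel function $J_r$ at $a=0$ \cite{G23}. We write $\cO_{r,k}$ for the link of the chain between $\cC_{r,k}$ and $\cC_{r,k+1}$, and $\cO_{r,0}$ for the lowest link.

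In numerical pictures the links look like copies of each other. To explain this, Bibilo and Glutsyuk \cite{BG} embedded \eqref{eq:jos} in a four-parameter family foliated by isomonodromic deformations, which are governed by the Painlev\'e III equation. Following a leaf until it comes back to the family \eqref{eq:jos} gives the \emph{Poincar\'e map} $\cP$. This map preserves $\ell$ and $\rho$, but a leaf may run into a pole or never come back. The following questions were left open in \cite[Problems 6.11--6.13]{BG} and \cite[Problems 1.10 and 1.11]{G23}.
\begin{enumerate}
\item Where is $\cP$ defined, and where are all of its iterates defined?
\item Does $\cP$ map $\cC_{r,k}$ diffeomorphically onto $\cC_{r,k+1}$, and $\cO_{r,k}$ onto $\cO_{r,k+1}$, for $k\ge1$?
\item On which part of $\cO_{r,0}$ is $\cP$ defined, and how does it act there?
\end{enumerate}
The closest earlier result is due to Glutsyuk \cite[Theorem 1.23]{G23}: $\cP$ is defined in a neighborhood of the plane $a=0$ and maps the germ of $\cC_{r,k}$ there to that of $\cC_{r,k+1}$. More recently, Tertychniy \cite{T26} described an isomonodromic procedure that carries a known constriction to a formally infinite sequence of others, and Glutsyuk \cite{G26} studied the phase-lock areas in a slow-fast limit $\omega\to0$. To our knowledge, the three questions had remained open away from $a=0$.

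A related model comes from quantum optics. The asymmetric quantum Rabi model (AQRM) has Hamiltonian
\[
 H=b^\dag b+g\sigma_x(b+b^\dag)+\eta\sigma_x+\Delta\sigma_z,\qquad [b,b^\dag]=1 .
\]
Reyes-Bustos and Wakayama \cite{RW} showed that it is covered by the $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO). In their \emph{iso-parallel confluence}, a singular point of a Heun equation goes to infinity in parallel with the spectral parameter and the parameter of a representation of $\mathfrak{sl}_2$. The quasi-exact solutions of the covering model then descend to the covered one. This idea also applies one level lower:
\[
 \underset{\text{Heun}}{\eta\text{-NCHO}}
 \ \overset{\text{\cite{RW}}}{\Longrightarrow}\
 \underset{\text{confluent Heun}}{\text{AQRM}}
 \ \overset{\text{Section \ref{sec:descent}}}{\Longrightarrow}\
 \underset{\text{double confluent Heun}}{\text{Josephson model}} .
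\]
For integer $\ell\geq1$, a family of Juddian (quasi-exact) solutions of the AQRM descends to the Josephson model, and one of the limits is positive along an axis of \emph{imaginary} time. The boundary value problem that it solves makes sense for every real $\ell$, and it turns out to control the poles of the Painlev\'e flow.

Concretely, let $\kappa(\ell,s)>0$ be such that $\kappa(\ell,s)^2/4$ is the lowest eigenvalue of
\begin{equation}\label{eq:schr}
 -\frac{d^2}{dy^2}+\frac14(s\cosh y-\ell)^2+\frac s2\sinh y \qquad\text{on } L^2(\R).
\end{equation}
We prove that the domain of $\cP$ is exactly
\[
 \cD=\{(\ell,a,s)\ :\ s>0,\ 0<a<\kappa(|\ell|,s)\},
\]
and that $\cP(\cD)\subset\cD$ (Theorem \ref{thm:domain}). We then prove that the answer to the second question is yes, and that $\cP$ maps $\cD\cap\cO_{r,0}$ diffeomorphically onto $\cO_{r,1}$ (Theorem \ref{thm:similar}).

Several ingredients are known. The polynomial solutions of the Heun equation attached to \eqref{eq:jos} were found by Buchstaber and Tertychnyi \cite{BT}, and their relation to the isomonodromic foliation was studied in \cite{G24}. The potential in \eqref{eq:schr} is of the quasi-exactly solvable type considered in \cite{Raz,Tur}. It is a classical principle that monodromy data govern the poles of Painlev\'e transcendents \cite{FIKN}. We implement it here with a Pr\"ufer angle and Sturm comparison, without asymptotic analysis.

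The paper has three parts. Part \ref{part:model} sets up the model, the Poincar\'e map and the Heun picture. In Part \ref{part:cover} we carry out the confluence and construct the threshold $\kappa$. Part \ref{part:map} contains the two main theorems and ends with a comparison of the two models.

\part{The Josephson model and its Poincar\'e map}\label{part:model}

In this part we fix the definitions and collect the facts about \eqref{eq:jos} that are needed later.

\section{Definition and basic properties}\label{sec:basic}

The parameter space is $X=\{p=(\ell,a,s):\ell\in\R,\ a>0,\ s>0\}$. For $p\in X$ let $h_p:\R\to\R$ be the period map $\theta(0)\mapsto\theta(2\pi)$. A \emph{constriction} of $L_r$ is a point with $h_p(\theta)\equiv\theta+2\pi r$. The substitution $\theta(\tau)\mapsto\pi-\theta(\tau+\pi)$ changes the signs of $\ell$ and $\rho$, so we consider only integers $r\ge0$.

\begin{prop}\label{prop:graphs}
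There are continuous functions $g^-\le g^+$ of $(a,s)$ such that $L_r=\{g^-\le\ell\le g^+\}$. The set $\Int L_r=\{g^-<\ell<g^+\}$ consists of the points where $h_p(\theta)-\theta-2\pi r$ changes sign, and the constrictions are the points with $g^-=\ell=g^+$. Moreover, $|\ell|\le g^+\le r+a$ on $L_r$, and
\begin{equation}\label{eq:lip}
 |g^\pm(a,s_2)-g^\pm(a,s_1)|<|s_2-s_1|\qquad(s_1\ne s_2).
\end{equation}
\end{prop}

\begin{proof}
The maximum and the minimum of $h_p(\theta)-\theta$ are continuous in $p$ and increase strictly from $-\infty$ to $\infty$ with $\ell$. Let $g^-$ and $g^+$ be the respective values of $\ell$ at which they equal $2\pi r$. Since $\rho=r$ if and only if $h_p(\theta)-\theta-2\pi r$ has a zero, the first assertions follow. We have $|\rho-\ell|\le a$, so $g^+\le r+a$. By the symmetry above, $g^->0$ if $r\ge1$ and $g^-=-g^+$ if $r=0$. Finally, if $\ell_2-\ell_1\ge|s_2-s_1|>0$, the right side of \eqref{eq:jos} is strictly larger at $(\ell_2,a,s_2)$ than at $(\ell_1,a,s_1)$ for almost all $\tau$. The period map is then strictly larger too, which gives \eqref{eq:lip}.
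\end{proof}

Thus the components of $\Int L_r$ correspond to the components of the quadrant $\{a,s>0\}$ with the constrictions removed. Let $j_{r,1}<j_{r,2}<\cdots$ be the positive zeros of $J_r$, and put $j_{r,0}=0$. We use the following published result.

\begin{thm}[{\cite[Theorem 1.4]{BG}, \cite[Theorem 1.17]{G23}}]\label{thm:known}
The constrictions of $L_r$ have $\ell=r$ and form a one-dimensional analytic submanifold of the quadrant. Its limit points on the boundary of the quadrant are the points $(0,j_{r,k})$, $k\ge1$. Exactly one component $\cC_{r,k}$ accumulates at $(0,j_{r,k})$. It lands there as a regular arc transversal to the $s$-axis, it has no other limit point on the boundary, and $a$ is unbounded on it.
\end{thm}

\begin{dfn}
For $k\ge0$, $\cO_{r,k}$ is the component of $\Int L_r$ that lies over a one-sided neighborhood of the segment $\{0\}\times(j_{r,k},j_{r,k+1})$.
\end{dfn}

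Each $\cC_{r,k}$ is a simple arc from the $s$-axis to infinity. By the Jordan curve theorem the components $\cO_{r,k}$ are therefore distinct.

The extended family of \cite{BG} is
\begin{equation}\label{eq:F}
 \partial_\tau\theta=F:=\nu+sv\cos\theta+s\cos\tau+su\cos(\theta-\tau),\qquad \nu=\ell+suv .
\end{equation}
It reduces to \eqref{eq:jos} for $u=0$ and $v=a/s$. The leaves of the isomonodromic foliation are the solutions, with $\ell$ constant and $'=d/ds$, of
\begin{equation}\label{eq:uv}
 u'=v(1-u^2)-\frac{\ell}{s}u,\qquad v'=-u(1-v^2)+\frac{\ell-1}{s}v .
\end{equation}
In the notation of \cite{BG,G23}, $u=2\chi$ and $v=a/s$.

\begin{dfn}
Let $p=(\ell,a,s_0)\in X$ and solve \eqref{eq:uv} with $u(s_0)=0$, $v(s_0)=a/s_0$. If the solution exists up to a first zero $s_1>s_0$ of $u$, we set $\cP(p)=(\ell,-s_1v(s_1),s_1)$.
\end{dfn}

Note that $v(s_1)=u'(s_1)<0$, because $u=v=0$ only on the zero solution. The minus sign keeps $\cP(p)$ in $X$. It is harmless, since $\theta\mapsto\theta+\pi$ changes the sign of $a$ in \eqref{eq:jos}.

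The next result is due to \cite{BG}. We give the proof because we need the explicit second equation.

\begin{prop}\label{prop:lax}
Along a solution of \eqref{eq:uv}, equation \eqref{eq:F} is compatible with
\begin{equation}\label{eq:G}
 \partial_s\theta=G:=\sin\tau+v\sin\theta-u\sin(\theta-\tau).
\end{equation}
Hence $h_{\cP(p)}$ is conjugate to $h_p$ by an increasing diffeomorphism commuting with the translation by $2\pi$. In particular, $p$ lies in $\Int L_r$, or is a constriction of $L_r$, if and only if the same holds for $\cP(p)$.
\end{prop}

\begin{proof}
A direct computation gives
\[
 G_\tau+FG_\theta-GF_\theta=\cos\tau+s(v^2-u^2)+(\nu v-su)\cos\theta+(u-\nu u+sv)\cos(\theta-\tau).
\]
By \eqref{eq:uv} we have $\nu'=s(v^2-u^2)$, $(sv)'=\nu v-su$ and $(su)'=u-\nu u+sv$. So the right side equals $F_s$, which is the compatibility condition. The flow of \eqref{eq:G} is the same at $\tau=0$ and $\tau=2\pi$. Composed with the translation by $\pi$, it gives the conjugacy.
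\end{proof}

At $u=\pm1$ we have $(u^2)'=-2\ell/s$. So these two levels are invariant if $\ell=0$, and otherwise each can be crossed in one direction only. It follows that $|u|<1$ between any two zeros of $u$. In the strip $|u|<1$ we put $u=\sin\alpha$ with $|\alpha|<\frac\pi2$. Then $\alpha'=v\cos\alpha-\frac\ell s\tan\alpha$, and \eqref{eq:uv} is equivalent to
\begin{equation}\label{eq:pend}
 \alpha''+\frac{\alpha'}{s}+\sin\alpha\cos\alpha-\frac{\ell^2}{s^2}\frac{\sin\alpha}{\cos^3\alpha}=0 .
\end{equation}
Thus $\cP$ is the map $(\ell,s_0|\alpha'(s_0)|,s_0)\mapsto(\ell,s_1|\alpha'(s_1)|,s_1)$ between consecutive zeros of a solution of \eqref{eq:pend}. We record three consequences.

\begin{enumerate}
\item[(P1)] $\cP$ commutes with $\ell\mapsto-\ell$. Since zeros are simple and the flow can be run backwards, $\cP$ is an analytic diffeomorphism between open subsets of $X$.
\item[(P2)] $\cP$ increases both $s$ and $a$. Indeed, $s^2(\alpha'^2+\sin^2\alpha)-\ell^2\tan^2\alpha$ equals $a^2$ at the zeros of $\alpha$ and has derivative $2s\sin^2\alpha$.
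\item[(P3)] As $a\to0$, the function $\alpha/a$ converges to a solution of the Bessel equation of order $\ell$. So $\cP$ is defined near $a=0$ and extends continuously by $\cP(\ell,0,s)=(\ell,0,s^*)$, where $s^*$ is the next zero of the solution vanishing at $s$. This is \cite[Theorem 1.23]{G23}.
\end{enumerate}

\section{Heun picture of the Josephson model}\label{sec:heun}

Put $\Phi=e^{i\theta}$, $x=-e^{i\tau}$ and $\vartheta=x\partial_x$. Then \eqref{eq:F} and \eqref{eq:G} become the Riccati equations
\begin{align}
 \vartheta\Phi&=R:=\tfrac s2(v-ux)+\bigl(\nu-\tfrac s2(x+x^{-1})\bigr)\Phi+\tfrac s2(v-ux^{-1})\Phi^2,\label{eq:R}\\
 \partial_s\Phi&=S:=-\tfrac12(v+ux)+\tfrac12(x^{-1}-x)\Phi+\tfrac12(v+ux^{-1})\Phi^2.\label{eq:S}
\end{align}
Their compatibility is an identity of Laurent polynomials in $x$ and $\Phi$, so it holds for all $x\neq0$. In particular it holds on the ray $x>0$, that is, for $\tau\in\pi+i\R$, where both equations are real.

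Set $\mu=s/2$. For $u=0$, the substitution $\Phi=-\frac2a\,\vartheta q/q$ turns \eqref{eq:R} into the double confluent Heun equation
\begin{equation}\label{eq:dche}
 \cH q:=\bigl(\vartheta+\mu x+\mu x^{-1}-\ell\bigr)\vartheta q=-\frac{a^2}{4}\,q .
\end{equation}
The only information on the position of the constrictions that we add to Theorem \ref{thm:known} is the following inequality.

\begin{prop}\label{prop:cone}
Every constriction satisfies $s>|\ell|+\max(a,1)$.
\end{prop}

\begin{proof}
At a constriction the monodromy of \eqref{eq:dche} is scalar. So for some $\gamma\in\mathbb C$ all solutions have the form $\sum_{n\in\gamma+\Z}q_nx^n$. The numbers $c_n=nq_n$ decay rapidly in both directions and satisfy
\[
 \Bigl(n-\ell+\frac{a^2}{4n}\Bigr)c_n+\mu(c_{n-1}+c_{n+1})=0\qquad(n\ne0).
\]
If $\gamma\notin\Z$, the quantity $c_n\tilde c_{n+1}-c_{n+1}\tilde c_n$ formed from two independent solutions is a non-zero constant that tends to zero, which is absurd. So $\gamma\in\Z$ and $c_0=0$. A solution with $c_1=c_{-1}=0$ is then constant, and hence zero because $a\neq0$. As the solution space has dimension two, there is a solution with $c_1=c_{-1}=1$. Multiplying the recurrence by $\bar c_n$ and summing over each half-line gives
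\[
 \sum_{n\ge1}\Bigl(n\mp\ell+\frac{a^2}{4n}\Bigr)|c_{\pm n}|^2\le s\sum_{n\ge1}|c_{\pm n}||c_{\pm(n+1)}|<s\sum_{n\ge1}|c_{\pm n}|^2 .
\]
The claim follows from $n+a^2/(4n)\ge\max(a,1)$.
\end{proof}

\part{From the AQRM to the Josephson model}\label{part:cover}

In this part we obtain \eqref{eq:dche} as a confluence of the AQRM. The solution that descends for integer $\ell$ is a special case of the solution of \eqref{eq:R} that we follow for real $\ell$.

\section{Iso-parallel confluence and descent of quasi-exact solutions}\label{sec:descent}

Realize $b=\partial_\zeta$ and $b^\dag=\zeta$. In an eigenbasis of $\sigma_x$, the equation $Hf=Ef$ reads
\[
 \bigl((\zeta\pm g)\partial_\zeta\pm g\zeta\pm\eta-E\bigr)f_\pm=-\Delta f_\mp .
\]
Write $E=N+\eta-g^2$ and $f_+=e^{-g\zeta}(\zeta+g)^Nq(x)$, where $x=2gT/(\zeta+g)$ and $T>0$ is a scale. Eliminating $f_-$ gives the confluent Heun equation
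\begin{equation}\label{eq:che}
 \cH_Tq:=\Bigl(\bigl(1-\tfrac xT\bigr)\vartheta+\tfrac NTx+\tfrac{4g^2T}{x}-4g^2+2\eta\Bigr)\vartheta q=\Delta^2q .
\end{equation}
For $N\in\Z_{\ge0}$, its polynomial solutions of degree at most $N$ give Juddian solutions of the AQRM (see \cite{KRW,RW}).

\begin{dfn}
In analogy with \cite{RW}, the \emph{iso-parallel confluence} of \eqref{eq:che} is the limit $T\to\infty$ with
\[
 N=\mu T,\qquad 4g^2=\mu/T,\qquad 2\eta=-\ell,\qquad \Delta^2=-a^2/4 .
\]
\end{dfn}

The singular point $x=T$ merges with $\infty$, the level $N$ moves in parallel with it, and \eqref{eq:che} tends to \eqref{eq:dche}. Since $\Delta$ is imaginary, this is a relation between the differential equations and not between self-adjoint Hamiltonians.

The operators $J_-=\partial_x$ and $J_+=x(\ell-1-\vartheta)$ generate an action of $\mathfrak{sl}_2$. For $\ell\in\Z_{\ge1}$ they preserve the space $V_\ell$ of polynomials of degree less than $\ell$.

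\begin{prop}\label{prop:descent}
Let $\xi=1-x/T$ and $K=N-\ell+1$. With the parameters above, every function $f$ satisfies
\begin{align}
 -\cH_T(\xi^Kf)&=\xi^K(\mu-J_+)\bigl(\mu-J_-+T^{-1}(\vartheta-\ell+1)\bigr)f,\label{eq:facT}\\
 -\cH(e^{-\mu x}f)&=e^{-\mu x}(\mu-J_+)(\mu-J_-)f.\label{eq:fac}
\end{align}
In particular, for integers $N\ge\ell\ge1$ the space $\xi^KV_\ell$ is invariant under $\cH_T$, and its eigenvectors give Juddian solutions. The condition for $-a^2/4$ to be an eigenvalue descends to
\begin{equation}\label{eq:Q}
 Q_\ell(a,s):=\det\nolimits_{V_\ell}\Bigl(\frac{a^2}4-(\mu-J_+)(\mu-J_-)\Bigr)=0 .
\end{equation}
\end{prop}

\begin{proof}
Using $K/T=\mu-(\ell-1)/T$, we find
\begin{gather*}
 \vartheta(\xi^Kf)=-x\xi^{K-1}\bigl(\mu-J_-+T^{-1}(\vartheta-\ell+1)\bigr)f,\\
 \bigl(\xi\vartheta+\mu x+\mu x^{-1}-\mu T^{-1}-\ell\bigr)(x\xi^{K-1}f)=\xi^K(\mu-J_+)f .
\end{gather*}
Composing the two identities gives \eqref{eq:facT}. Since $\xi^K\to e^{-\mu x}$ locally uniformly, \eqref{eq:fac} and \eqref{eq:Q} follow in the limit.
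\end{proof}

\begin{prop}\label{prop:positive}
Let $\ell\in\Z_{\ge1}$. The polynomial $Q_\ell(\cdot,s)$ has a smallest positive root. If $a$ is this root, then \eqref{eq:R} with $u=0$, $v=a/s$ has a rational solution that is finite and positive for $x>0$, with $\Phi(0)=0$ and $\Phi(\infty)=\infty$.
\end{prop}

\begin{proof}
In the monomial basis of $V_\ell$, the operators $J_\pm$ are nilpotent with non-negative entries. Hence $(\mu-J_\pm)^{-1}$ have non-negative entries. The product $(\mu-J_-)^{-1}(\mu-J_+)^{-1}$ has positive entries, because the right factor leads from any monomial to $x^{\ell-1}$ and the left factor leads from $x^{\ell-1}$ to any monomial. Write its Perron--Frobenius eigenvalue as $4/a^2$ with $a>0$. Then $a$ is the smallest positive root of $Q_\ell$, and the eigenvector $f$ has positive coefficients. So does $\tilde f=(\mu-J_-)f=\frac{a^2}4(\mu-J_+)^{-1}f$. By \eqref{eq:fac}, $q=e^{-\mu x}f$ solves \eqref{eq:dche}, and $\Phi=\frac2a\,x\tilde f/f$ is the required solution.
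\end{proof}

\section{The matching angle and the threshold}\label{sec:angle}

We now let $\ell$ be real and follow the solution of \eqref{eq:R} that vanishes at $x=0$. With $x=e^y$ and $\Phi=\tan\varphi$, equation \eqref{eq:R} becomes
\begin{equation}\label{eq:pruefer}
 \varphi_y=\frac{sv}2-\frac{su}2\bigl(e^y\cos^2\varphi+e^{-y}\sin^2\varphi\bigr)+\frac12(\ell+suv-s\cosh y)\sin2\varphi .
\end{equation}
All of its solutions are defined on $\R$. Let $\varphi_n$ be the solution with $\varphi_n(-n)=0$.

\begin{prop}\label{prop:angle}
For real $\ell,u,v$ and $s>0$, equation \eqref{eq:pruefer} has a unique solution with $\varphi(-\infty)=0$. It is the limit of the $\varphi_n$ and depends continuously on the parameters. Along any solution of \eqref{eq:uv}, the \emph{matching angle} $\Theta=\varphi(0)$ satisfies
\begin{equation}\label{eq:Theta}
 \Theta'=-\tfrac12(u+v)\cos2\Theta .
\end{equation}
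Hence the signs of $\Theta-\frac\pi4$ and $\Theta+\frac\pi4$ are constant along the leaves.
\end{prop}

\begin{proof}
Let the parameters range over a compact set, and take $\varepsilon>0$ with $4\varepsilon|u|\le1$ on it. Uniformly for $|\Phi|\le\varepsilon$, as $x\to0$,
\begin{gather*}
 R=-\frac{s}{2x}\Phi(1+u\Phi)+O(1),\qquad \partial_\Phi R=-\frac s{2x}(1+2u\Phi)+O(1),\\
 S=\frac1{2x}\Phi(1+u\Phi)+O(1).
\end{gather*}
So there are $y_0$ and $c>0$ with the following properties for $y\le y_0$. The strip $|\Phi|\le\varepsilon$ is invariant under \eqref{eq:R} as $y$ increases, it is invariant under \eqref{eq:S} as $s$ \emph{decreases}, and $\partial_\Phi R\le-ce^{-y}$ on it.

Two solutions that lie in the strip on $[-n,y_0]$ therefore differ at $y$ by at most $2\varepsilon\exp(-c(e^n-e^{-y}))$. Thus $\varphi_n$ converges, uniformly in the parameters and locally uniformly in $y$. The limit $\varphi$ is the only solution with $|\varphi|\le\arctan\varepsilon$ near $-\infty$. Since $\varepsilon$ can be taken arbitrarily small, $\varphi(-\infty)=0$.

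Now let $(u,v)$ solve \eqref{eq:uv} on $[s_0,s_1]$. By compatibility, \eqref{eq:R} and \eqref{eq:S}, written for the angle, have a common solution $\tilde\varphi(y,s)$ on $\R\times[s_0,s_1]$ that equals $\varphi$ at $s=s_1$. By the backward invariance of the strip, $|\tilde\varphi(y,s)|\le\arctan\varepsilon$ for all $y\le y_0$ and $s\in[s_0,s_1]$. So $\tilde\varphi=\varphi$ by uniqueness. At $x=1$ we have $S=\frac12(u+v)(\Phi^2-1)$, which gives \eqref{eq:Theta}. The constants $\pm\frac\pi4$ solve \eqref{eq:Theta}, so no other solution meets them.
\end{proof}

Note that $\Theta$ changes sign under $(u,v)\mapsto(-u,-v)$. The following estimate is what excludes poles.

\begin{prop}\label{prop:bound}
Let $\ell\ge0$, $0\le u\le1$ and $\Theta\le\frac\pi4$. Then $sv\le2se^Y+\frac{\pi}{2Y}$ for every $Y>0$.
\end{prop}

\begin{proof}
Suppose that the inequality fails for some $Y$. Then $v>2$, so for $y\le0$ the right side of \eqref{eq:pruefer} is positive at $\varphi=0$. Hence $\varphi_n\ge0$ on $[-n,0]$, and $\varphi\ge0$ for $y\le0$. For $-Y\le y\le0$ and $0\le\varphi\le\frac\pi4$, equation \eqref{eq:pruefer} gives
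\[
 \varphi_y\ge\frac s2(v-2e^Y)>\frac\pi{4Y}.
\]
So $\varphi$ exceeds $\frac\pi4$ somewhere in $[-Y,0)$ and cannot come back to this level on $[-Y,0]$. This contradicts $\Theta\le\frac\pi4$.
\end{proof}

At a point of the Josephson family, that is, for $u=0$ and $v=a/s$, equation \eqref{eq:pruefer} reduces to
\begin{equation}\label{eq:pruefer0}
 \varphi_y=\frac a2-m(y)\sin2\varphi,\qquad m(y)=\frac12(s\cosh y-\ell).
\end{equation}

\begin{thm}\label{thm:kappa}
Let $\ell\ge0$ and $s>0$. The matching angle of \eqref{eq:pruefer0} is an odd, strictly increasing function of $a$. It equals $\frac\pi4$ at a unique value $a=\kappa(\ell,s)>0$. The function $\kappa$ is continuous and has the following properties.
\begin{enumerate}
\item $\kappa(\ell,s)>s-\ell$, and $\kappa(\ell,s)\to0$ as $s\to0$, uniformly in $\ell$.
\item If $s_2\ge s_1$ and $s_2-\ell_2\ge s_1-\ell_1$, then $\kappa(\ell_2,s_2)\ge\kappa(\ell_1,s_1)$.
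\item $\kappa^2/4$ is the lowest eigenvalue of \eqref{eq:schr}.
\item For $\ell\in\Z_{\ge1}$, $\kappa(\ell,s)$ is the smallest positive root of $Q_\ell(\cdot,s)$.
\end{enumerate}
\end{thm}

\begin{proof}
Comparing the approximations $\varphi_n$ shows that $\varphi(y)$ is non-decreasing in $a$. If the solutions for two values of $a$ touched, their derivatives would differ at the point of contact, which is impossible. So $\Theta$ is strictly increasing. It is continuous, vanishes at $a=0$, and exceeds $\frac\pi4$ for large $a$ by Proposition \ref{prop:bound}. This gives the existence and continuity of $\kappa$.

For $a>0$ the levels $0$ and $\frac\pi2$ can only be crossed upwards. So at $a=\kappa$ we have $0<\varphi<\frac\pi2$ for $y\le0$. Note also that \eqref{eq:pruefer0} is invariant under the reflection $\varphi(y)\mapsto\frac\pi2-\varphi(-y)$.

(1) If $a\le s-\ell$, the constant $\frac\pi4$ is a supersolution of \eqref{eq:pruefer0} that lies strictly above $\varphi$ near $-\infty$. So $\Theta<\frac\pi4$. The second claim follows from $\kappa\le2se^Y+\frac\pi{2Y}$.

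(2) The hypotheses give $m_2\ge m_1$. Take $a=\kappa(\ell_1,s_1)$. On $y\le0$, the solution $\varphi$ for $m_1$ is then a positive supersolution of the equation for $m_2$, so it lies above the approximations for $m_2$. Hence the matching angle for $m_2$ is at most $\frac\pi4$.

(3) Take $a=\kappa$. Since $\varphi(0)=\frac\pi4$, the solution $\varphi$ is fixed by the reflection. So $\Phi=\tan\varphi$ is finite and positive on $\R$, with $\Phi(y)\Phi(-y)=1$ and $\Phi_y=\frac a2(1+\Phi^2)-2m\Phi$. The function $\psi(y)=\exp\int_0^y(m-\frac a2\Phi)$ then satisfies
\[
 -\psi_{yy}+(m^2+m_y)\psi=\frac{a^2}4\psi,\qquad \psi(-y)=\Phi(y)\psi(y),
\]
where the second identity follows by comparing logarithmic derivatives. As $y\to-\infty$ we have $\psi_y/\psi\to\infty$ and $\Phi\to0$. So $\psi$ decays rapidly at both ends. It is a positive eigenfunction of \eqref{eq:schr}, hence the ground state.

(4) Let $\Phi$ be the solution from Proposition \ref{prop:positive}. Both $\arctan\Phi$ and its reflection tend to $0$ at $-\infty$. By uniqueness they coincide, so $\Theta=\frac\pi4$.
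\end{proof}

\begin{ex}
After rescaling the basis of $V_\ell$, statement (4) says that $\kappa(\ell,s)$ is the smallest singular value of the $\ell\times\ell$ bidiagonal matrix with diagonal entries $s$ and off-diagonal entries $2\sqrt{k(\ell-k)}$, $1\le k<\ell$. In particular,
\[
 \kappa(1,s)=s,\qquad \kappa(2,s)=\sqrt{s^2+1}-1 .
\]
\end{ex}

\part{The Poincar\'e map and the phase-lock areas}\label{part:map}

In this part we show that $\kappa$ is the exact threshold for the return of a leaf, and we deduce the self-similarity.

\section{The domain of the Poincar\'e map}\label{sec:domain}

Fix $\ell$ and $s_0>0$. Let $\alpha_a$ denote the solution of \eqref{eq:pend} with $\alpha(s_0)=0$ and $\alpha'(s_0)=a/s_0$. We call it \emph{global} if it exists on $[s_0,\infty)$ with values in $(-\frac\pi2,\frac\pi2)$.

\begin{prop}\label{prop:global}
If $\ell\ge0$ and $0<a\le\kappa(\ell,s_0)$, then $\alpha_a$ is global.
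\end{prop}

\begin{proof}
Let $[s_0,s_+)$ be the maximal interval of the corresponding solution of \eqref{eq:uv}. Since $\ell\ge0$, we have $|u|<1$ on it. By Theorem \ref{thm:kappa} and Proposition \ref{prop:angle}, $|\Theta|\le\frac\pi4$ on it as well. Apply Proposition \ref{prop:bound} with $Y=1$ to $(u,v)$ or to $(-u,-v)$. We find that $|v|\le C:=2e+\pi/(2s_0)$ wherever $uv\ge0$. Wherever $|v|>C$ we thus have $uv<0$, and so
\[
 \tfrac12(v^2)'=uv(v^2-1)+\frac{\ell-1}{s}v^2\le\frac{\ell}{s_0}v^2 .
\]
Hence $v$ is bounded on bounded intervals, and $s_+=\infty$.
\end{proof}

\begin{prop}\label{prop:sturm}
Let $0<a_1<a_2$. If $\alpha_{a_1}$ and $\alpha_{a_2}$ are both global, then $\alpha_{a_1}$ has a zero in $(s_0,\infty)$.
\end{prop}

\begin{proof}
Write $\alpha_i=\alpha_{a_i}$ and suppose that $\alpha_1>0$ on $(s_0,\infty)$. Equation \eqref{eq:pend} reads $(s\alpha')'=sV(\alpha,s)\alpha$, where
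\[
 V(\alpha,s)=-\frac{\sin2\alpha}{2\alpha}+\frac{\ell^2}{s^2}\,\frac{\tan\alpha}{\alpha\cos^2\alpha}
\]
is strictly increasing in $\alpha\in(0,\frac\pi2)$. The function $W=s(\alpha_2'\alpha_1-\alpha_1'\alpha_2)$ vanishes at $s_0$ and satisfies
\[
 W'=s\alpha_1\alpha_2\bigl(V(\alpha_2,s)-V(\alpha_1,s)\bigr),\qquad \Bigl(\frac{\alpha_2}{\alpha_1}\Bigr)'=\frac{W}{s\alpha_1^2}.
\]
Just after $s_0$ we have $\alpha_2>\alpha_1$. As long as this holds, both $W$ and $\alpha_2/\alpha_1$ increase, so it holds for all $s>s_0$. For $s\ge s_0+1$ we get $(\alpha_2/\alpha_1)'\ge4W(s_0+1)/(\pi^2s)$. Hence $\alpha_2/\alpha_1\to\infty$, and so $\alpha_1\to0$.

Now $f=\sqrt s\,\alpha_1$ satisfies $f''=\bigl(V(\alpha_1,s)-\frac1{4s^2}\bigr)f$, and the coefficient tends to $-1$. By Sturm's theorem $f$ has zeros, a contradiction.
\end{proof}

We can now answer the first question of the introduction.

\begin{thm}\label{thm:domain}
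Let $p=(\ell,a,s_0)\in X$ and $\kappa=\kappa(|\ell|,s_0)$.
\begin{enumerate}
\item If $a<\kappa$, then $\alpha_a$ is global and has infinitely many zeros, which tend to $\infty$.
\item If $a=\kappa$, then $\alpha_a$ is global and positive on $(s_0,\infty)$.
\item If $a>\kappa$, then $\alpha_a$ is not global and has no zero after $s_0$.
\end{enumerate}
Consequently, the domain of $\cP$ is exactly $\cD=\{a<\kappa(|\ell|,s)\}$. We have $\cP(\cD)\subset\cD$, so all iterates of $\cP$ are defined on $\cD$.
\end{thm}

\begin{proof}
Equation \eqref{eq:pend} depends only on $\ell^2$, so we may assume $\ell\ge0$.

Let $a\ge\kappa$. Then $\Theta\ge\frac\pi4$ along the leaf. At a first zero $s_1>s_0$ of $u$ we would have $v(s_1)<0$, and so $\Theta<0$ by Theorem \ref{thm:kappa}. Hence there is no such zero. Together with Proposition \ref{prop:global}, this proves (2). If $\alpha_a$ were global for some $a>\kappa$, Proposition \ref{prop:sturm} would produce a zero of $\alpha_\kappa$. This proves (3).

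Let $a<\kappa$. Both $\alpha_a$ and $\alpha_\kappa$ are global, so $\alpha_a$ has a first zero $s_1>s_0$ by Proposition \ref{prop:sturm}. Since $|\Theta|<\frac\pi4$ along the leaf, Theorem \ref{thm:kappa} gives $s_1|v(s_1)|<\kappa(\ell,s_1)$. Thus $\cP(p)\in\cD$, and the argument can be repeated. The zeros are simple, so they cannot accumulate at a finite point.
\end{proof}

By \cite[Theorem 6.6]{BG}, the function $w=v/u$ solves the Painlev\'e III equation
\[
 w''=\frac{w'^2}{w}-\frac{w'}{s}-\frac{2\ell w^2}{s}+\frac{2\ell-2}{s}+w^3-\frac1w .
\]

\begin{cor}
Let $w$ be the solution attached to $(\ell,a,s_0)\in X$. The following are equivalent.
\begin{enumerate}
\item On $(s_0,\infty)$ the function $w$ has infinitely many poles, all of residue $1$, and no zero with derivative $1$.
\item $a<\kappa(|\ell|,s_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Under (2), $u$ and $v$ are regular on $[s_0,\infty)$. The poles of $w$ are the zeros of $u$, where $u'=v$. The zeros of $w$ are those of $v$, where $v'=-u$. So (1) holds. Conversely, by \cite[Proposition 1.26]{G23}, $\cP$ is defined when the next pole of $w$ has residue $1$ and is not preceded by a zero with derivative $1$.
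\end{proof}

\section{Self-similarity of the phase-lock areas}\label{sec:similar}

To prove surjectivity we need to know that $\cP$ is proper away from the line $a=s=0$.

\begin{prop}\label{prop:proper}
Let $p_n=(\ell_n,a_n,s_n)\in\cD$. Suppose that $\cP(p_n)\to p'\in X$ and $\inf_n(a_n+s_n)>0$. Then a subsequence of $p_n$ converges to a point $p\in\cD$ with $\cP(p)=p'$.
\end{prop}

\begin{proof}
By (P2) the sequence $p_n$ is bounded, so we may assume $p_n\to(\ell,a,s)$. If $s=0$, then $a=0$ by Theorem \ref{thm:kappa}(1), against the hypothesis. So $s>0$ and $0\le a\le\kappa(|\ell|,s)$. If $a=0$, then (P3) contradicts $p'\in X$. If $a=\kappa(|\ell|,s)$, the limiting solution of \eqref{eq:pend} has positive initial slope and is global and positive by Theorem \ref{thm:domain}(2). By continuous dependence, the return times of the $p_n$ then tend to $\infty$, again a contradiction. So $(\ell,a,s)\in\cD$, and $\cP$ is continuous there.
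\end{proof}

Next we locate the phase-lock areas with respect to $\cD$.

\begin{prop}\label{prop:inside}
All constrictions of $L_r$, and all components of $\Int L_r$ other than $\cO_{r,0}$, are contained in $\cD$. The set $\cD\cap\cO_{r,0}$ is a non-empty, connected, proper subset of $\cO_{r,0}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:graphs}, the function $s\mapsto s-g^+(a,s)$ is strictly increasing, is less than $a$ for small $s$, and tends to $\infty$. So it equals $a$ at a unique point $s=e(a)>0$, and $e$ is continuous. A point of $L_r$ with $s\ge e(a)$ satisfies
\[
 a\le s-g^+\le s-|\ell|<\kappa(|\ell|,s),
\]
so it belongs to $\cD$.

By Proposition \ref{prop:cone}, every constriction has $s>\max(e(a),1)$. In particular it lies in $\cD$. The region $\{0<s\le\max(e(a),1)\}$ of the quadrant is connected and free of constrictions, so the part of $\Int L_r$ over it belongs to $\cO_{r,0}$. Every other component therefore lies in $\{s>e(a)\}$, and hence in $\cD$. On the other hand, the points of $\cO_{r,0}$ with $a=1$ and $s$ small are outside $\cD$ by Theorem \ref{thm:kappa}(1).

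It remains to prove connectedness. The cross-section $\Sigma=\Int L_r\cap\{s=e(a)\}$ is non-empty, connected and contained in $\cD\cap\cO_{r,0}$. Let $p\in\cD\cap\cO_{r,0}$.

If $s>e(a)$ at $p$, join $p$ to $\Sigma$ by a path in $\cO_{r,0}$ and stop at the first point where $s=e(a)$. This path lies in $\cD$.

If $s<e(a)$ at $p$, write $\ell=(1-c)g^-+cg^+$ with $0<c<1$. Increase $s$ up to $e(a)$, keeping $a$ and $c$ fixed. This path stays in $\cO_{r,0}$. By \eqref{eq:lip}, the quantity $s-|\ell|$ increases along it, so it stays in $\cD$ by Theorem \ref{thm:kappa}(2).
\end{proof}

The following theorem answers the second and third questions.

\begin{thm}\label{thm:similar}
Let $r\ge0$ be an integer. The Poincar\'e map restricts to analytic diffeomorphisms
\[
 \cC_{r,k}\longrightarrow\cC_{r,k+1}\quad(k\ge1),\qquad
 \cO_{r,k}\longrightarrow\cO_{r,k+1}\quad(k\ge1),\qquad
 \cD\cap\cO_{r,0}\longrightarrow\cO_{r,1}.
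\]
More generally, it maps every component of the set of constrictions onto such a component, and every component of $\Int L_r$ other than $\cO_{r,0}$ onto a component of $\Int L_r$. The statements for $r<0$ follow by the symmetry $\ell\mapsto-\ell$.
\end{thm}

\begin{proof}
Let $U$ be a component of $\cD\cap\Int L_r$. By Proposition \ref{prop:inside}, $U$ is either $\cD\cap\cO_{r,0}$ or a whole component of $\Int L_r$ other than $\cO_{r,0}$. By (P1) and Proposition \ref{prop:lax}, $\cP$ maps $U$ diffeomorphically onto an open connected subset of $\Int L_r$. We claim that $\cP(U)$ is also closed in $\Int L_r$.

Since \eqref{eq:R} is a Riccati equation, $h_p$ is the lift of a M\"obius map of the circle. For $p\in\Int L_r$ this map has two fixed points and is not the identity. So it is hyperbolic, with multipliers $e^{\pm\Lambda(p)}$, where $\Lambda$ is positive and continuous on $\Int L_r$. By Proposition \ref{prop:lax} we have $\Lambda\circ\cP=\Lambda$. The formula
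\[
 \log h_p'(\theta(0))=-a\int_0^{2\pi}\sin\theta(\tau)\,d\tau
\]
shows that $\Lambda(p)\le2\pi a$.

Now let $p_n\in U$ and $\cP(p_n)\to p'\in\Int L_r$. Then $\Lambda(p_n)\to\Lambda(p')>0$, so $a_n$ is bounded away from zero. By Proposition \ref{prop:proper}, a subsequence converges to some $p\in\cD$ with $\cP(p)=p'$. By Proposition \ref{prop:lax}, $p\in\cD\cap\Int L_r$, and hence $p\in U$. This proves the claim, and so $\cP(U)$ is a component of $\Int L_r$.

To identify the image of $U=\cD\cap\cO_{r,k}$ for $k\ge0$, fix $s\in(j_{r,k},j_{r,k+1})$. For small $a$ choose a point $p_a=(\ell_a,a,s)\in\cO_{r,k}$. As $a\to0$ we have $\ell_a\to r$, so by (P3) we have $p_a\in U$ and $\cP(p_a)\to(r,0,s^*)$. By Sturm's separation theorem for the Bessel equation, $j_{r,k+1}<s^*<j_{r,k+2}$. Hence $\cP(p_a)\in\cO_{r,k+1}$ for small $a$, and $\cP(U)=\cO_{r,k+1}$.

Finally, let $\cC$ be a component of the set of constrictions of $L_r$. It lies in $\cD$. By (P1) and Proposition \ref{prop:lax}, $\cP(\cC)$ is connected and relatively open in the set of constrictions. It is also closed there, by Proposition \ref{prop:proper}, which applies because $s>1$ on $\cC$. So $\cP(\cC)$ is a component. For $\cC=\cC_{r,k}$ it accumulates at $(0,j_{r,k+1})$ by (P3), so it is $\cC_{r,k+1}$ by Theorem \ref{thm:known}.
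\end{proof}

\begin{rem}
In particular, $\cO_{r,k}=\cP^k(\cD\cap\cO_{r,0})$ for all $k\ge1$. The whole chain is thus generated by one piece of its lowest link, and the flows at corresponding points are conjugate. The proof makes no assumption on the global shape of the curves $\cC_{r,k}$, nor on whether $\Int L_r$ has components besides the $\cO_{r,k}$.
\end{rem}

\section{Comparison between the AQRM and the Josephson model}

Table \ref{tab:comp} collects the correspondences given by the confluence of Section \ref{sec:descent}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
 & AQRM & Josephson model\\
\hline
Singular points & $0$ irregular; $T,\infty$ regular & $0,\infty$ irregular\\
Bias & $2\eta$ & $-\ell$\\
Level splitting & $\Delta^2$ & $-a^2/4$\\
Coupling & $4g^2N$ & $s^2/4$\\
Quasi-exact solutions & $(1-x/T)^{N-\ell+1}V_\ell$ & $e^{-sx/2}V_\ell$\\
\hline
\end{tabular}
\medskip
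\caption{The AQRM as a covering of the Josephson model}\label{tab:comp}
\end{table}

The covering gives the algebraic form of the threshold for integer $\ell$. For other values of $\ell$ no confluent limit enters the proofs. The finite-dimensional $\mathfrak{sl}_2$-module $V_\ell$ is then absent, and the ground state of \eqref{eq:schr} takes the place of the positive quasi-exact solution. In both cases, one positive solution in imaginary time separates the leaves that return to the Josephson family forever from those that never return.

\end{document}
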